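\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\keff}{\kappa_{\rm eff}}

\begin{document}

\title{Non-perturbative Stability of Symmetry Breaking\\ by Non-minimal Coupling in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when an anti-de Sitter vacuum of non-minimally coupled scalar fields has positive energy, in any dimension $D>2$ and without assuming any symmetry of the disturbance. For any coupling function, potential and number of fields, the energy is positive for every value of the gravitational constant if and only if the scalar fields have non-negative energy on the frozen background. We apply this to the scenario of Gu and Hwang, which breaks a symmetry without a $\lambda\Phi^4$ term, and extend that scenario to any compact group. When the mass and coupling matrices commute, linear stability already implies positive energy, and we obtain the exact phase diagram. When they do not commute, false vacua can exist.
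\end{abstract}

\noindent{\footnotesize\emph{Keywords:} Spontaneous symmetry breaking; Non-minimal coupling; Positive energy; Arbitrary dimension}

\section{Introduction}

In the usual account of \emph{spontaneous symmetry breaking} (SSB), the $\lambda\Phi^4$ term does two jobs: it fixes the size of the order parameter, and it bounds the energy from below. Gu and Hwang \cite{GH} showed that gravity can take over the first job in any dimension $D>2$. They kept only a negative (mass)$^2$ term and a non-minimal coupling $\xi\mathcal R\Phi^2$, found constant solutions $\Phi=0,\pm v$, and tested them by the sign of the (mass)$^2$ of small fluctuations. Their sequel \cite{GH2} treats the four-dimensional model with a quartic term in the same way. Such a test does not settle the second job. The potential is unbounded below, and a vacuum that passes the test might still decay through a large bubble.

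The effect of the \emph{non-minimal coupling} on stability has been studied in many settings (for a review of curvature-induced SSB, see \cite{BOS}). In anti-de Sitter (AdS) space-time the linear threshold is the Breitenlohner--Freedman (BF) bound \cite{BF}, and the linear stability of non-minimally coupled solitons has been compared with it in \cite{HW}. That gravity can suppress vacuum decay was discovered by Coleman and De Luccia \cite{CDL}. For minimal coupling in four dimensions, Espinosa \cite{Esp} proved that the $O(4)$ tunneling action of a Minkowski or AdS vacuum increases with the gravitational constant at fixed potential. A non-minimal coupling, on the other hand, has been found to raise or lower decay rates depending on the case \cite{CLLO}.

Stability against arbitrary disturbances is expressed by a \emph{positive energy theorem}. Boucher and Townsend \cite{BT}, extending the spinor method of \cite{Witten,GHW}, proved one for potentials that derive from a global superpotential (see \cite{AHHM,FHR,NS,DDV} for developments). An inequality in place of the superpotential equation is enough, as used recently by Engelhardt and Nally \cite{EN}. The superpotential has to be found separately for each model. Its existence is often quoted as necessary too \cite{Hertog}, but Folkestad \cite{Folk} has stressed that the proofs give only sufficiency.

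In this paper we show that, for every non-minimal coupling, the back-reaction of gravity enters the stability problem as a single perfect square. From this we derive a necessary and sufficient criterion for positive energy (Result~\ref{r1}) and a comparison theorem (Result~\ref{r2}). The latter says that, at fixed AdS radius, strengthening gravity never destabilizes a vacuum, and that a vacuum which is stable on the frozen background is stable with gravity of any strength. The spinor identity we use is that of \cite{BT}, and our construction of a superpotential borrows the value function of optimal control. To our knowledge the comparison theorem and its consequences are new.

We then take the most general action in which the scalar fields have only mass terms and couplings of the form $\mathcal R\Phi^2$ (Result~\ref{r3}). For the model of \cite{GH} we find the exact non-perturbative phase diagram. It contains a range of the cosmological constant in which $\Phi=0$, classified as unstable in \cite{GH}, cannot decay at all.

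\section{Non-minimal coupling and the back-reaction of gravity}

We use the signature $(-,+,\dots,+)$, so that our Ricci scalar is minus that of \cite{GH}, and we write
\[
n=D-1\ge2,\qquad \alpha=\frac{n}{n-1}.
\]
Consider the action
\begin{equation}\label{action}
S=\int d^Dx\sqrt{-\mathcal G}\left[\tfrac12F(\Phi)\mathcal R-\tfrac12|\partial\Phi|_\gamma^2-V(\Phi)\right].
\end{equation}
The fields take values in a Riemannian manifold $(\mathcal M,\gamma)$, and $F$, $V$ are arbitrary smooth functions. A \emph{vacuum} is a maximally symmetric solution with constant $\Phi=\Phi_*$ and $F_*=F(\Phi_*)>0$. It obeys
\begin{equation}\label{vac}
\partial V=\tfrac12\mathcal R_*\,\partial F,\qquad V_*=\frac{D-2}{2D}F_*\mathcal R_* .
\end{equation}
The fields are restricted to the connected region $\mathcal M_+$ around $\Phi_*$ in which $F>0$.

Let the vacuum be AdS, and take its radius as the unit of length, so that $\mathcal R_*=-n(n+1)$. Define
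\begin{equation}
\keff=1/F_*,\qquad f=F-F_*,\qquad P=V-V_*+\tfrac12n(n+1)f .
\end{equation}
Then $P$ and $\partial P$ vanish at $\Phi_*$, and the Lagrangian in (\ref{action}) is
\begin{equation}\label{split}
\frac{\mathcal R+n(n-1)}{2\keff}+\tfrac12f\,\big[\mathcal R+n(n+1)\big]-\tfrac12|\partial\Phi|^2_\gamma-P .
\end{equation}
When we vary the effective gravitational constant $\keff$, we hold $\gamma$, $f$ and $P$ fixed. The vacuum then stays the same.

If the metric is frozen, the second term of (\ref{split}) vanishes and $P$ is the potential. The energy of a configuration at rest is then
\begin{equation}\label{probe}
\mathcal E[\Phi]=\int_{H^n}N\left(\tfrac12|\nabla\Phi|^2_\gamma+P\right),\qquad N=\sqrt{1+r^2},
\end{equation}
where $H^n$ is hyperbolic space, with metric $b=dr^2/(1+r^2)+r^2d\omega^2$. We evaluate $\mathcal E$ on smooth fields equal to $\Phi_*$ outside a compact set.

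To define the energy with gravity we use the Einstein metric $g=\Omega^2\mathcal G$, with $\Omega=(F/F_*)^{1/(n-1)}$. The Lagrangian becomes $F_*\big[\frac12R_g-\frac12|\partial\Phi|^2_\sigma-U\big]$, where
\begin{equation}\label{einstein}
\sigma=\frac{\gamma}{F}+\alpha\,\frac{dF\otimes dF}{F^2},\qquad U=\frac{V}{F\Omega^2}.
\end{equation}
At the vacuum $U=-n(n-1)/2$ and $\partial U=0$. Initial data on a slice $\Sigma$ consist of a metric $q$, an extrinsic curvature $K$, the field $\Phi$ and its normal velocity $\Pi$. With a suitable sign convention for $K$, the constraints are
\begin{equation}\label{constraints}
\begin{aligned}
R_q-|K|^2+(\tr K)^2&=|\Pi|_\sigma^2+|\nabla\Phi|_\sigma^2+2U,\\
\nabla^j(K_{ij}-q_{ij}\tr K)&=\sigma(\Pi,\partial_i\Phi)\equiv J_i .
\end{aligned}
\end{equation}

We call smooth data \emph{admissible} if $\Sigma$ is a connected spin manifold without boundary which, outside a compact set, is the exterior of a ball in $H^n$, and if
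\[
e\equiv q-b,\quad\nabla^b e,\quad K,\quad\Phi-\Phi_*,\quad\nabla\Phi,\quad\Pi
\]
are all $O(r^{-\tau})$ in $b$-orthonormal frames for some $\tau>n/2$. These are the standard (Dirichlet) boundary conditions. The energy is the convergent limit \cite{CH}
\begin{equation}\label{energy}
\begin{aligned}
E&=\frac{F_*}{2}\lim_{r\to\infty}\oint\mathbb U(N),\\
\mathbb U(N)&=\big[N(\operatorname{div}e-d\tr e)+\tr e\;dN-e(\nabla N,\cdot)\big](\nu),
\end{aligned}
\end{equation}
where $\nu$ is the outward normal and all operations refer to $b$. We call the vacuum \emph{absolutely stable} if $E\ge0$ for all admissible data, with $E=0$ only for data that are locally a slice of the vacuum. This excludes the zero-energy bubbles needed for tunneling.

Consider now a spherical shell at rest, with $K=\Pi=0$ and $q=ds^2+r(s)^2d\omega^2$, where $s$ increases inward. In terms of the mean curvature $h=-(n-1)r'/r$ of the spheres, the constraint reads
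\begin{equation}\label{shell}
h'=\tfrac12|\Phi'|^2_\sigma+U+\tfrac\alpha2h^2-\frac{(n-1)(n-2)}{2r^2}.
\end{equation}
Where $\Phi=\Phi_*$, it is solved by the Schwarzschild--AdS slice
\begin{equation}\label{schw}
h^2=(n-1)^2\left(1+r^{-2}-2Mr^{-n}\right),
\end{equation}
for which $E=(n-1)F_*|S^{n-1}|\,M$. For a very large shell, entered from the undisturbed vacuum, Eq.~(\ref{shell}) reduces to
\begin{equation}\label{ric}
h'=\tfrac12|\Phi'|^2_\sigma+U+\tfrac\alpha2h^2,\qquad h(0)=n-1 .
\end{equation}

By a \emph{path} we mean a piecewise smooth curve in $\mathcal M_+$ starting at $\Phi_*$. A \emph{loop} is a path that also ends there. Equation (\ref{ric}) can be integrated along any path. The solution cannot run to $-\infty$, and if it runs to $+\infty$ we assign it that value afterwards.

We return to the original frame by setting $ds=\Omega\,dt$ and $w=F\Omega h$. Since $F\Omega\propto F^\alpha$, Eqs.~(\ref{einstein}) and (\ref{ric}) give
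\[
\dot w=\tfrac12|\dot\Phi|^2_\gamma+V+\frac{\alpha}{2F}\,(w+\dot F)^2 .
\]
Now put
\begin{equation}\label{udef}
w=(n-1)F_*+nf+u ,
\end{equation}
so that $w+\dot F=(n-1)F+(u+f+\dot f)$. When the square is expanded, the term $n\dot f$ cancels on the two sides, and the terms independent of $u$ and $\dot\Phi$ outside the remaining square add up to $P$. We are left with
\begin{equation}\label{key}
\boxed{\ \dot u=\tfrac12|\dot\Phi|^2_\gamma+P+nu+\frac{\alpha}{2}\,\frac{(u+f+\dot f)^2}{\keff^{-1}+f}\ },\qquad u(0)=0 .
\end{equation}
At the end $t=T$ of a loop, $u(T)=F_*[h-(n-1)]$.

Equation (\ref{key}) is exact. The gravitational constant and the non-minimal coupling occur only in its last term, which is non-negative and increases with $\keff$. We next show that this one equation decides the sign of the energy for all admissible data.

\section{An exact criterion for the stability of a vacuum}\label{sec3}

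\paragraph{A loop with $u(T)<0$ gives negative energy.}
Suppose a loop, parametrized by $0\le s\le s_1$, has $h(s_1)<n-1$. We may take it to be smooth and constant near its ends. Indeed, this can be arranged by a reparametrization that changes the coefficients of (\ref{ric}) arbitrarily little in $L^1$.

Integrate the differential equation (\ref{ric}) backward from $\bar h(s_1)=n-1$. The solution $\bar h$ stays above $h$, and it is bounded above because $\bar h'\ge\min U$. It therefore exists on $[0,s_1]$, and $\bar h(0)>n-1$.

Take a ball of area radius $r_1$ in $H^n$ with $\Phi=\Phi_*$, and surround it by a shell in which $\Phi$ follows the loop. We solve (\ref{shell}) outward from $s=s_1$, together with $(1/r)'=h/[(n-1)r]$. This system is smooth in $(h,1/r)$ and reduces to the equation for $\bar h$ at $1/r=0$. Hence for large $r_1$ its solution exists on $[0,s_1]$, with $h(0)\to\bar h(0)$ and $r(0)\to\infty$ as $r_1\to\infty$. Outside the shell it continues as (\ref{schw}), with
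\[
2M=r(0)^n\left[1+r(0)^{-2}-\frac{h(0)^2}{(n-1)^2}\right]\longrightarrow-\infty .
\]
These are smooth admissible data on $\mathbb R^n$ whose energy is unbounded below.

\paragraph{Otherwise there is a superpotential.}
Suppose instead that $u(T)\ge0$ for every loop. Define
\begin{equation}\label{W}
W(\Phi)=\inf\{\,h\text{ at the end of a path from $\Phi_*$ to $\Phi$}\,\}.
\end{equation}
By assumption, and by taking the constant path, $W(\Phi_*)=n-1$.

Any path can be prolonged along a given curve, traversed with speed $|\Phi'|_\sigma=\sqrt{1+h^2}$. On a compact part of $\mathcal M_+$, Eq.~(\ref{ric}) then gives $|h'|\le C(1+h^2)$. Thus $\operatorname{arsinh}h$ changes by at most $C$ times the length of the curve. Using the curve in both directions, we see that $W$ is finite everywhere and locally Lipschitz.

Let $\Phi(s)$ be any smooth curve. Prolonging nearly optimal paths along it shows that, for small $s>0$, $W(\Phi(s))$ is at most the solution of the equation in (\ref{ric}) with initial value $W(\Phi(0))$. The upper right derivative of $W$ along the curve is therefore at most $\frac12|\Phi'|^2_\sigma+Q$, where
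\[
Q\equiv U+\tfrac\alpha2W^2 .
\]
A constant curve gives $Q\ge0$. Optimizing over the speed, and reversing the curve, gives
\begin{equation}\label{slope}
\left|\frac{d}{ds}W(\Phi(s))\right|\le\sqrt{2Q}\;|\Phi'|_\sigma
\end{equation}
wherever the derivative exists. This is the superpotential inequality.

Let $\omega$ be the supremum of $|W-(n-1)|$ on a small ball of radius $\epsilon$ about $\Phi_*$. On this ball $2Q\le C(\epsilon^2+\omega)$. By (\ref{slope}), $\omega^2\le C\epsilon^2(\epsilon^2+\omega)$, so $\omega=O(\epsilon^2)$.

On admissible data, $W(\Phi(x))$ is thus a Lipschitz function with $W-(n-1)$ and $Q$ both $O(r^{-2\tau})$. At almost every $x$, Eq.~(\ref{slope}) says that $\partial_iW$ is a linear function of $\partial_i\Phi$ with norm at most $\sqrt{2Q}$. Hence there is a vector $p(x)$ in field space such that
\begin{equation}\label{p}
\partial_iW=\sigma(p,\partial_i\Phi),\qquad|p|_\sigma^2\le2Q .
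\end{equation}

\paragraph{The superpotential gives positive energy.}
We follow the method of \cite{Witten,BT}, and give the steps because $W$ is only Lipschitz. Take the sum of two copies of the spinor bundle of $\Sigma$, of total rank $k$. Let the anti-Hermitian Clifford matrices $c_i$, with $c_ic_j+c_jc_i=-2\delta_{ij}$, act with opposite signs on the two copies. Let $\beta$ exchange the copies, so that it anticommutes with $c_i$. Define $c_{ij}=c_ic_j+\delta_{ij}$ and
\[
\hat\nabla_i=\nabla_i+A_i,\qquad A_i=\tfrac12K_{ij}c_j\beta+\frac{\ii W}{2(n-1)}c_i,\qquad\hat{\mathcal D}=c_i\hat\nabla_i .
\]
The matrices $A_i$ are Hermitian, and so are
\[
C_i\equiv c_{ij}A_j=\tfrac12(K_{ij}-\delta_{ij}\tr K)c_j\beta-\tfrac\ii2Wc_i .
\]
They satisfy $A_iC_i=\frac14[\,|K|^2-(\tr K)^2-\alpha W^2]$.

Put $X_i=\operatorname{Re}\langle\psi,c_{ij}\hat\nabla_j\psi\rangle$. The Lichnerowicz formula $c_{ij}\nabla_i\nabla_j=R_q/4$ and the constraints (\ref{constraints}) give
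\begin{equation}\label{witten}
\nabla_iX_i=|\hat\nabla\psi|^2-|\hat{\mathcal D}\psi|^2+\tfrac12\langle\psi,\mathcal T\psi\rangle,
\end{equation}
where
\begin{align}
\mathcal T&=\tfrac12R_q-2A_iC_i+2\nabla_iC_i\nonumber\\
&=\tfrac12|\Pi|_\sigma^2+\tfrac12|\nabla\Phi|_\sigma^2+Q+J_ic_i\beta-\ii\,\partial_iW\,c_i .\label{T}
\end{align}
In a $\sigma$-orthonormal frame set $L^a=\partial_i\Phi^a c_i\beta+\Pi^a-\ii p^a\beta$. By (\ref{p}),
\[
\mathcal T=\tfrac12\sum_aL^{a\dagger}L^a+Q-\tfrac12|p|_\sigma^2\ \ge\ 0 .
\]
Moreover $\mathcal T$ is bounded and is $O(r^{-2\tau})$.

The operator $\hat{\mathcal D}$ maps the Sobolev space $H^1$ bijectively onto $L^2$. To see this, note that the Dirac operator $\mathcal D$ is self-adjoint on $H^1$, since $q$ is complete and $R_q$ is bounded. Hence $\mathcal D-\ii n/2$ is invertible. The operator $\hat{\mathcal D}$ differs from it by a bounded term that tends to zero at infinity, and so is Fredholm of index zero. If $\hat{\mathcal D}\chi=0$ with $\chi\in H^1$, integration of (\ref{witten}) gives $\hat\nabla\chi=0$. Radial integration then shows that a non-zero $\chi$ has $|\chi|^2\ge{\rm const}/r$, which is not integrable for $n\ge2$. The kernel is therefore trivial.

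In the ball model of $H^n$, the spinors
\[
\psi_0=\left(\frac{2}{1-|x|^2}\right)^{1/2}(1-\ii x^jc_j)\,\varepsilon,\qquad\varepsilon\ \text{constant},
\]
obey $\nabla^b_i\psi_0=-\frac\ii2c_i\psi_0$. Let $\varepsilon$ run over an orthonormal basis whose members each lie in one of the two copies. Then $\sum|\psi_0|^2=2kN$ and $\langle\psi_0,c_j\beta\psi_0\rangle=0$.

Transfer $\psi_0$ to the end of $\Sigma$ and cut it off in the interior.\footnote{For $n=2$ the circle at infinity bounds in $\Sigma$, so it has the same spin structure as in $H^2$.} Then $\hat\nabla\psi_0=O(r^{1/2-\tau})$ is square integrable, and
\[
X_i\nu^i=\tfrac14\mathbb U(|\psi_0|^2)+O(r^{1-2\tau}).
\]
The first term is the standard one for $K=0$ and $W=n-1$ \cite{CH}. The contribution of $K$ vanishes by our choice of basis, and that of $W-(n-1)$ is in the remainder, whose flux tends to zero.

Now solve $\hat{\mathcal D}\psi=0$ with $\psi=\psi_0+\chi$ and $\chi\in H^1$. The integral of the right side of (\ref{witten}) is continuous in $\chi\in H^1$, and it equals the flux of $\psi_0$ when $\chi$ has compact support. It therefore equals that flux for all $\chi\in H^1$. Summing over the basis,
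\begin{equation}\label{pos}
\frac{kE}{F_*}=\sum\int_\Sigma\left(|\hat\nabla\psi|^2+\tfrac12\langle\psi,\mathcal T\psi\rangle\right)\ge0 .
\end{equation}

If $E=0$, the $k$ spinors $\psi$ are $\hat\nabla$-parallel. They are independent, because no non-zero combination of the $\psi_0$ is square integrable. Hence $\mathcal T=0$, and the trace of (\ref{T}) gives $\Pi=0$ and $\Phi\equiv\Phi_*$. The vanishing of the curvature of $\hat\nabla$ is then the Gauss and Codazzi equations for a slice of AdS. We have proved the following.

\begin{result}\label{r1}
For any $D>2$ and any action (\ref{action}), an AdS vacuum is absolutely stable if and only if the solution of (\ref{key}) has $u(T)\ge0$ for every loop. In that case there is a locally Lipschitz superpotential obeying (\ref{slope}). Otherwise the energy is unbounded below.
\end{result}

\paragraph{Comparison with the frozen background.}
Suppose a loop has $u(T)<0$. If $\keff$ is lowered, the loop stays in the region $F>0$ and the right side of (\ref{key}) does not increase, so $u(T)$ stays negative. By continuity it also stays negative if $\keff$ is raised slightly. The unstable values of $\keff$ therefore form an interval $0<\keff<\kappa_c$, which may be empty or infinite.

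Dropping the last term of (\ref{key}) gives
\begin{equation}\label{I}
e^{-nT}u(T)\ \ge\ I\equiv\int_0^Te^{-nt}\left(\tfrac12|\dot\Phi|^2_\gamma+P\right)dt .
\end{equation}
Any given loop in $\mathcal M$ lies in the region $F>0$ for small $\keff$, and (\ref{I}) tends to an equality as $\keff\to0$. Thus $\kappa_c=0$ exactly when $I\ge0$ for all loops.

This condition is equivalent to $\mathcal E\ge0$. In one direction, write $r=\sinh y$ and place a smoothed loop in a spherical shell, with $t=y_0-y$. Then $2^ne^{-ny_0}\mathcal E\to|S^{n-1}|\,I$ as $y_0\to\infty$, so $\mathcal E\ge0$ implies $I\ge0$.

In the other direction, write $N=\frac12(N_++N_-)$, where $N_\pm=\sqrt{1+r^2}\pm r\cos\vartheta$ and $\vartheta$ is a polar angle. For each sign there are horospherical coordinates in which $b=dy^2+e^{2y}d\vec x^{\,2}$ and $N_\pm=e^y$. The weighted volume element is $e^{ny}dy\,d^{n-1}x$. Drop the gradients along $\vec x$. Each line of fixed $\vec x$ then traces out a loop and contributes a positive multiple of its $I$. So $I\ge0$ implies $\mathcal E\ge0$, and we conclude:

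\begin{result}\label{r2}
Fix $D>2$ and arbitrary $\gamma$, $f$ and $P$ in (\ref{split}). There is a $\kappa_c\in[0,\infty]$ such that the vacuum is absolutely stable for $\keff\ge\kappa_c$ and has energy unbounded below for $\keff<\kappa_c$. Moreover $\kappa_c=0$ if and only if the frozen-background energy $\mathcal E$ is non-negative. In that case the vacuum is absolutely stable for every non-minimal coupling $f$ and every gravitational constant.
\end{result}

For a flat field space, the substitution $\Phi-\Phi_*=e^{nt/2}\eta$ gives
\begin{equation}\label{hardy}
I=\int_0^T\left[\tfrac12|\dot\eta|^2+e^{-nt}\Big(P+\frac{n^2}{8}|\Phi-\Phi_*|^2\Big)\right]dt .
\end{equation}
The pointwise bound $P\ge-\frac{n^2}{8}|\Phi-\Phi_*|^2$ therefore guarantees absolute stability. No differential equation has to be solved.

\section{The quadratic case: symmetry breaking without self-interaction}

Let $\Phi$ be a vector of canonically normalized real fields, carrying any orthogonal representation of a compact group $G$. Take
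\begin{equation}\label{quad}
F=\frac1\kappa+\Phi\cdot\xi\Phi,\qquad V=\frac\Lambda\kappa-\tfrac12\Phi\cdot\mu^2\Phi ,
\end{equation}
where $\xi$ and $\mu^2$ are $G$-invariant symmetric matrices of any sign. One field with $\xi,\mu^2>0$ is the model of \cite{GH}. With $\rho=-\mathcal R_*$ and $m^2\equiv\rho\,\xi-\mu^2$, the vacuum equations (\ref{vac}) become
\begin{equation}\label{qvac}
m^2\Phi_*=0,\qquad\kappa\rho\;\Phi_*\cdot\xi\Phi_*=D\Lambda+\tfrac12(D-2)\rho .
\end{equation}
Put $\zeta=2\xi\Phi_*$. From (\ref{einstein}), the kinetic and mass matrices of small fluctuations, with back-reaction included, are
\begin{equation}\label{lin}
\mathsf Z=F_*\sigma=1+\frac{\alpha}{F_*}\zeta\otimes\zeta,\qquad
\mathsf M=F_*\,\partial^2U=m^2+\frac{\rho}{(D-2)F_*}\zeta\otimes\zeta .
\end{equation}

Consider first a vacuum with $\Phi_*\ne0$ and curvature of any sign. If $\rho\,\Phi_*\cdot\xi\Phi_*=0$, multiples of $\Phi_*$ also solve (\ref{qvac}), so the size of the order parameter is not fixed. Otherwise
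\[
\Phi_*\cdot\mathsf M\Phi_*=\frac{4\rho\,(\Phi_*\cdot\xi\Phi_*)^2}{(D-2)F_*}
\]
has the sign of $\rho$, and a de Sitter vacuum has a tachyon. Only AdS vacua are left. For these we again set $\rho=n(n+1)$.

The function $P$ is a quadratic polynomial that vanishes, with its gradient, at $\Phi_*$. Hence, exactly,
\[
P=\tfrac12(\Phi-\Phi_*)\cdot m^2(\Phi-\Phi_*).
\]
By (\ref{hardy}) and Result~\ref{r2}, the vacuum is absolutely stable if $m^2\ge-n^2/4$. In arbitrary units this is the matrix inequality
\begin{equation}\label{crit}
\mu^2\ \le\ \rho\left(\xi+\frac{D-1}{4D}\right).
\end{equation}

On the other hand, the BF bound is
\begin{equation}\label{bf}
\mathsf M+\frac{n^2}{4}\mathsf Z=m^2+\frac{n^2}{4}+\frac{\alpha(n+2)^2}{4F_*}\,\zeta\otimes\zeta\ \ge\ 0 .
\end{equation}
It is necessary for positive energy. Indeed, for a small loop $\Phi-\Phi_*=e^{ns/2}\eta$, Eq.~(\ref{ric}) gives to second order
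\[
e^{-ns_1}u=\tfrac12\int_0^{s_1}\Big[\eta'\cdot\mathsf Z\eta'+\eta\cdot\Big(\mathsf M+\frac{n^2}{4}\mathsf Z\Big)\eta\Big]ds ,
\]
which is negative for a suitable slowly varying $\eta$ if (\ref{bf}) fails.

Suppose now that $\Phi_*=0$, or that $\xi$ and $\mu^2$ commute. Then $m^2\zeta=0$, so every eigenvector of $m^2$ with a negative eigenvalue is orthogonal to $\zeta$. The necessary condition (\ref{bf}) then coincides with the sufficient condition (\ref{crit}). By Schur's lemma, the matrices commute automatically if no real irreducible representation of $G$ occurs more than once.

Without commutativity the two conditions differ, and even the strict form of (\ref{bf}) does not prevent negative energy. Take two fields, $\kappa=1$ and $\xi=\epsilon^{-2}\operatorname{diag}(1,\delta^{-2})$. Then $F=2$ on the ellipse $\Phi(\theta)=\epsilon(\cos\theta,\delta\sin\theta)$. For a small $\theta_0>0$ choose
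\[
\Phi_*=\Phi(\theta_0),\qquad m^2=-\frac{n^2}{5}\,a\otimes a,\qquad a=\sin\theta_0\,(\sin\theta_0,\,-\delta^{-1}\cos\theta_0).
\]
This defines a positive definite $\mu^2=\rho\xi-m^2$, and we fix $\Lambda$ by (\ref{qvac}). Since
\[
a\cdot\Phi(\theta)=\epsilon\sin\theta_0\sin(\theta_0-\theta),
\]
we have $m^2\Phi_*=0$, and the component of $a$ along the unit tangent at $\Phi_*$ has modulus at most one. So $m^2+n^2/4$ is positive on the line orthogonal to $\zeta$. As $\zeta\propto1/\epsilon$, the bound (\ref{bf}) holds strictly for small $\epsilon$.

Let $\epsilon L$ be the length of the arc from $\theta_0$ to $-\theta_0/2$, and let $\epsilon B$ be the value of $a\cdot\Phi$ at its end. As $\delta\to0$,
\[
\frac BL\to\frac{\sin\theta_0\,\sin(3\theta_0/2)}{2-\cos\theta_0-\cos(\theta_0/2)},
\]
and this tends to $12/5$ as $\theta_0\to0$. We can thus fix $\theta_0$ and $\delta$ so that $B^2>5L^2$.

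Traverse the arc in a time $T_1$, with arc length proportional to $e^{nt}-1$. Wait at its end for a time $T_2$, and return along it in unit time. Since $P\le0$, for large $T_1$ and $T_2$ we have
\[
\epsilon^{-2}e^{nT_1}I\le\frac n2\left(L^2-\frac{B^2}{5}\right)+o(1)<0 .
\]
On this loop $f=0$, so (\ref{key}) gives $u(T)=e^{nT}I+O(\epsilon^4)$, which is negative for small $\epsilon$. By Result~\ref{r1} the energy is unbounded below. Consequently we have:

\begin{result}\label{r3}
In the theory (\ref{quad}), for any $D>2$:
\begin{enumerate}
\item[(i)] A vacuum with $\Phi_*\ne0$ that has no tachyon and no flat direction along $\Phi_*$ is AdS.
\item[(ii)] Every AdS vacuum obeying (\ref{crit}) is absolutely stable.
\item[(iii)] If $\Phi_*=0$ or $[\xi,\mu^2]=0$, then the BF bound, the inequality (\ref{crit}) and absolute stability are equivalent.
\item[(iv)] There are positive definite, non-commuting $\xi$ and $\mu^2$ for which a vacuum obeys the BF bound strictly and has energy unbounded below.
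\end{enumerate}
\end{result}

In particular, let $\xi$ be positive definite and let the largest root $\rho_1$ of $\det(\rho\xi-\mu^2)=0$ be positive. For $\Lambda>-(D-2)\rho_1/(2D)$, Eq.~(\ref{qvac}) has solutions $\Phi_*\neq0$ with $\rho=\rho_1$. They have $m^2\ge0$, so they are absolutely stable for any group and representation.\footnote{When $P\ge0$, the vacuum is a global minimum of $U$, and the ordinary AdS positive energy theorem would suffice. The full argument is needed when $m^2$ has negative eigenvalues. This happens for the smaller roots $\rho$, and for $\Phi_*=0$ in the middle range of (\ref{phase}).} The smaller positive roots give further vacua, which can break $G$ to other subgroups. In the commuting case, (\ref{crit}) says exactly which of them are absolutely stable.

The bound $E\ge0$ survives the gauging of $G$. Assume (\ref{crit}), let $\Phi_\perp$ be the part of $\Phi$ orthogonal to $\ker m^2$, and put $u_0=\frac n4|\Phi_\perp|^2$. Then $\frac12|\partial u_0|^2\le P+nu_0$, so along any curve $\dot u_0$ is at most the right side of (\ref{key}) evaluated at $u_0$. By (\ref{udef}), the explicit function
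\begin{equation}
W=\frac{(n-1)F_*+nf+\frac n4|\Phi_\perp|^2}{F\,\Omega}
\end{equation}
therefore obeys (\ref{slope}). It is smooth and $G$-invariant, and it equals $n-1$ on the orbit of $\Phi_*$. We may use it in (\ref{p})--(\ref{pos}) with gauge-covariant derivatives of $\Phi$. The decay conditions are now imposed on these derivatives, on the distance to the orbit, and on the field strength. The Yang--Mills field obeys the dominant energy condition, so it only adds a non-negative matrix to $\mathcal T$.

\section{Discussion}

We have shown that the back-reaction of gravity cannot destabilize an AdS vacuum, whatever the non-minimal coupling. For the model of \cite{GH}, with one field and $\xi,\mu^2>0$, the broken vacua have $\rho=\mu^2/\xi$ and $m^2=0$. The symmetric solution has $\rho=-2D\Lambda/(D-2)$. Define
\[
\Lambda_1=-\frac{2(D-2)\mu^2}{4D\xi},\qquad\Lambda_2=-\frac{2(D-2)\mu^2}{4D\xi+D-1}.
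\]
Equations (\ref{qvac}) and (\ref{crit}) then give the complete phase diagram:
\begin{equation}\label{phase}
\left\{
\begin{array}{ll}
\Lambda\le\Lambda_1: & \text{only $\Phi=0$ exists, and it is absolutely stable;}\\[2pt]
\Lambda_1<\Lambda\le\Lambda_2: & \text{$\Phi=0$ and $\Phi=\pm v$ are all absolutely stable;}\\[2pt]
\Lambda>\Lambda_2: & \text{$\Phi=\pm v$ are absolutely stable and $\Phi=0$ is unstable.}
\end{array}\right.
\end{equation}
In the last range, the energy of the symmetric vacuum is unbounded below for $\Lambda<0$. For $\Lambda\ge0$ it is a Minkowski or de Sitter solution with a tachyon.

The condition for SSB given in \cite{GH} is $\Lambda>\Lambda_1$. This is where the broken vacua appear, but the symmetry is forced to break only for $\Lambda>\Lambda_2$. In between, the symmetric vacuum is a local maximum of $U$, yet it can neither roll nor tunnel to $\pm v$, and the phase is chosen by the boundary condition. No vacuum of the model is metastable. The AdS broken vacua of the quartic model \cite{GH2} are also covered for $\lambda\geq0$, since there $P=\frac\lambda4(\Phi^2-v^2)^2$.

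Our statements are classical. They concern spin slices with Dirichlet boundary conditions, and the spin condition is automatic for orientable slices in $D=3,4$. When the BF bound is exactly saturated, as at $\Lambda=\Lambda_2$, the mode decaying like $r^{-n/2}$ lies outside our class of data and needs a separate definition of the energy \cite{HHM}. Positive energy also does not prevent a small disturbance from eventually forming a small black hole. It would be of interest to extend Result~\ref{r2} to mixed boundary conditions \cite{AHHM,FHR}, and to find $\kappa_c$ explicitly for the non-commuting models.

\end{document}
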